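\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tm}{\tilde m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pr}{pr}

\title{Limits of translates of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

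\begin{document}

\begin{abstract}
We describe, as a cycle, the projective normal cone governing the limits of
$\PGL(n+1)$-translates of an arbitrary hypersurface in $\Pbb^n$, in any
characteristic. Components and multiplicities are expressed through Newton
polyhedra of divisors over the flag variety. This extends to all dimensions a
theorem of Aluffi and Faber on complex plane curves.

We obtain a formula for the degree of the closure of every linear orbit, and
a closed formula for the general orbit, valid for representations of any
reductive group containing the scalars. General surfaces of every degree, and
all nonsingular cubic surfaces, are worked out explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hypersurface of degree $d$ in $\Pbb^n$, possibly singular,
reducible or nonreduced. Its translates under $\PGL(n+1)$ form its {\em linear
orbit}. To what can these translates degenerate, and what is the degree of the
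closure of the orbit? Both questions are governed by the projective normal
cone (PNC) of the base scheme of the rational map $\alpha\mapsto X\circ\alpha$
on the space of matrices.

For complex plane curves, Aluffi and Faber \cite{AFlim} determined the PNC as
a cycle, refining work of Ghizzetti. Their theorem underlies the computation
in \cite{AFarb} of the degree of the orbit closure of any plane curve.
Equivariant classes have since been found for many plane quartics \cite{LPT}
and for orbits in representations of $\GL(2)$ \cite{De}. In higher dimension,
the results known to us concern special classes, such as quadrics and
hyperplane arrangements \cite{Tz,LPST}, and the general cubic surface. The
orbit closure of the latter has degree $96120$. This was found numerically in
\cite{BTW}, approached by blow-ups in \cite{CS}, and proved by Deopurkar,
Patel and Tseng \cite{DPT} with test families specific to cubic surfaces.

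Here we treat all $n$, all $d$ and all $X$. Theorem~\ref{main} writes the
cycle of the PNC as a sum over the facets of finitely many Newton polyhedra,
with an explicit family of limits and an explicit coefficient for each facet.
Theorem~\ref{class} decides which summands are nonzero, and gives the degree
and the equivariant class of the orbit closure. The singularities and the
inflectional behavior of $X$ enter through one explicit blow-up of the flag
variety. For a special $X$ this blow-up has to be analyzed; we do not claim a
finite list of types covering all hypersurfaces.

For general $X$ the blow-up can be dispensed with. Theorem~\ref{general}
describes the PNC in terms of the loci of flags having prescribed contact
with $X$. Theorem~\ref{closed} gives the degree and the equivariant class of
the orbit closure as a finite sum involving only the exponents of the
monomials. It applies to the general orbit of any reductive group containing
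the scalars, in any representation, and thus addresses the general problem
raised in the introduction of \cite{DPT}.

In \S\ref{exs} we specialize to surfaces in characteristic~$0$. A general
surface of degree $d\ge4$ has at most five types of components, and its orbit
closure has degree
\begin{equation}\label{poly}
\begin{split}
d^{15}&-23378355\,d^6+301204820\,d^5-1561932330\,d^4\\
&+4057402884\,d^3-5256602880\,d^2+2701788480\,d .
\end{split}
\end{equation}
For quartic surfaces this is $270351360$. For {\em every\/} nonsingular cubic
surface $X$ the degree is $(96120-1560\,\varepsilon)/|\mathrm{Aut}\,X|$, where
$\varepsilon$ is the number of Eckardt points. The effect of Eckardt points
was left open in \cite{DPT}.

Preliminaries are in \S\ref{prelim}, the cycle is computed in \S\ref{cycle},
and degrees in \S\ref{degrees}. The ideas borrowed from earlier work are
identified in \S\ref{compare} and \S\ref{compare2}.

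\section{Preliminaries}\label{prelim}

\subsection{}
The ground field $\Bbbk$ is algebraically closed, of any characteristic unless
stated otherwise. Let $W$ be the space of forms of degree $d$ in
$x_0,\dots,x_n$, let $\Pbb^N=\Pbb W$, and let $F\in W$ be an equation of $X$.
Let $\Pbb^M$, $M=n^2+2n$, be the projective space of square matrices of size
$n+1$. The group $G=\GL(n+1)$ acts on the right on both spaces.

The closure $\Gamma\subset\Pbb^M\times\Pbb^N$ of the graph of
$\alpha\mapsto F\circ\alpha$ is the blow-up of $\Pbb^M$ along the {\em base
ideal}, generated by the coefficients of $F\circ\alpha$. The PNC is the
exceptional divisor $E$. The complement of $\PGL(n+1)$ in $\Gamma$ consists of
$E$ and of the proper transform of $\det\alpha=0$. So $E$ accounts for the
whole boundary of the orbit, apart from cones over hyperplane sections of $X$
and their limits.

Let $h$ and $H$ be the hyperplane classes of $\Pbb^M$ and $\Pbb^N$. On
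$\Gamma$ we have $E=dh-H$. The {\em predegree\/} $H^M\cdot\Gamma$ is the
degree of the orbit closure times the order of the stabilizer group scheme,
and is $0$ if the stabilizer is infinite. It satisfies
\begin{equation}\label{predeg}
H^M\cdot\Gamma=d^M-\int_E\frac1{(1-H)(1-dh)} .
\end{equation}

If $\psi$ is a rational map on a variety $Z$, then $\psi_*[Z]$ denotes the
closure of its image counted $\deg\psi$ times. It is $0$ if $\psi$ is not
generically finite.

\subsection{}\label{contact}
Let $B=TU\subset G$ be the upper triangular subgroup, with $T$ diagonal and
$U$ unipotent. The flag variety $\cF=G/B$ has dimension
$\kappa=\binom{n+1}2$. For $\mu\in\Zbb^{n+1}$, let $L_\mu$ be the line bundle
on $\cF$ whose local sections are the functions with
$f(g\gamma)=\prod\gamma_{ii}^{\mu_i}f(g)$ for $\gamma\in B$. Set
$$\tilde\mu=(\mu_1+\dots+\mu_n,\ \mu_2+\dots+\mu_n,\ \dots,\ \mu_n),\qquad
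\delta(\tau)=\mathrm{diag}(1,\tau_1,\tau_1\tau_2,\dots,\tau_1\cdots\tau_n).$$
Let $A$ be the set of exponents of the monomials of degree $d$. Then
$x^m\circ\delta(\tau)=\tau^{\tm}x^m$ for $m\in A$. Write $m'\preceq m$ if
$\tm'\le\tm$ in every coordinate.

Expand $F\circ g=\sum F_m(g)x^m$. For $\gamma\in B$, $F_m(g\gamma)$ is a
linear combination of the $F_{m'}(g)$ with $m'\preceq m$. We regard the $F_m$
as functions on open subsets of $\cF$ by choosing a local section $g$ of
$G\to\cF$. The {\em contact ideals\/}
$$I_m=(F_{m'}: m'\preceq m)\subset\cO_\cF$$
do not depend on this choice. They are nonzero, since each contains the value
of $F$ at the point of the flag.

Likewise, if $S\subset A$ is a lower set for $\preceq$, the equations $F_m=0$,
$m\in S$, define a {\em contact scheme\/} $Z_S\subset\cF$. It is the zero
scheme of the section induced by $F$ of a vector bundle that is generated by
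$W$ and filtered by the $L_m$, $m\in S$.

\subsection{}\label{collin}
Let $\Kbb\to\Pbb^M$ be the space of complete collineations, that is, the
wonderful compactification of $\PGL(n+1)$. We use its local structure
(\cite{DP}; \cite[\S6.1]{BK} in any characteristic). The union $\Kbb^\circ$ of
the left translates of its big cell maps to $\cF$, and the following hold.
\begin{itemize}
\item For a section $g$ over $\Omega\subset\cF$, the map
$(f,\tau,\gamma)\mapsto g(f)\delta(\tau)\gamma$ extends to an isomorphism of
$\Omega\times\Abb^n\times U$ with the part of $\Kbb^\circ$ over $\Omega$.
\item Every orbit of the right action of $G$ meets $\Kbb^\circ$.
\item The fixed locus of the right action of $T$ is the disjoint union of the
translates of $\{\tau=0,\gamma=1\}\cong\cF$ by the permutation matrices.
\end{itemize}
A change of section rescales the $\tau_i$ and translates the factor $U$.
Since
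\begin{equation}\label{expand}
F\circ\bigl(g\,\delta(\tau)\,\gamma\bigr)
=\Bigl(\sum F_m(g)\,\tau^{\tm}x^m\Bigr)\circ\gamma
\end{equation}
and $\gamma$ acts invertibly on coefficients, the base ideal becomes in each
chart
$$\cI=(F_m\tau^{\tm}:m\in A)=\sum_{m\in A} I_m\,\tau^{\tm}\,\cO_\cF[\tau].$$

\begin{lemma}\label{reduce}
Let $Y\to\cF$ be projective and birational, with $Y$ normal. Let
$\sum w_iD_i$ be the exceptional divisor of the normalized blow-up of
$Y\times\Abb^n$ along $\cI$. Let $\psi_i:D_i\times U\dashrightarrow\Gamma$ be
the map given by a local section defined at the image of the generic point of
$D_i$. Then $[E]=\sum w_i\,\psi_{i*}[D_i\times U]$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the blow-up of $\Kbb$ along the base ideal. Its exceptional
divisor $E'$ is the pull-back of $E$, so $[E']$ pushes forward to $[E]$. As $G$
is connected, each component of $E'$ is stable under the right action, and
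therefore meets the preimage of $\Kbb^\circ$. Over $\Omega$, the product of
$U$ with the normalized blow-up in the statement maps properly and
birationally to the corresponding chart of $\Gamma'$. By the projection
formula, $\sum w_i[D_i\times U]$ pushes forward to $[E']$ on this chart.
Finally, $\cI$ is invariant under rescaling of the $\tau_i$, so changes of
section preserve each $D_i\times U$.
\end{proof}

\subsection{}\label{monomial}
We will use the following standard fact of toric geometry. Consider an ideal
generated by monomials in functions $z_1,\dots,z_r$ that are part of a system
of local parameters. Locally, the components of the exceptional divisor of its
normalized blow-up correspond to the facets $\langle a,\cdot\rangle=w$ of its
Newton polyhedron with $w>0$, where $a\in\Zbb_{\ge0}^r$ is primitive. The
multiplicity of the component is $w$. A dense subset of it is the preimage of
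the toric orbit $\Gm^r/\{t^a\}$, and an arc $z_i=c_it^{a_i}$ meets it
transversally over the class of $c$.

\section{The normal cone as a cycle}\label{cycle}

\subsection{}\label{polyhedra}
We first introduce the data appearing in the result. The {\em Newton
polyhedron\/} of $X$ at a divisorial valuation $v$ of $\cF$ is
$$N_v=\mathrm{conv}\{(\tm,v(I_m)):m\in A\}+\Rbb_{\ge0}^{n+1}.$$
It is the region above the graph of the bounded function on $\Rbb^n_{\ge0}$
$$\phi_v(p)=\min_{c\in\Pi(p)}\sum c_m\,v(I_m),\qquad
\Pi(p)=\Bigl\{c\in\Rbb^A_{\ge0}:\ \sum c_m=1,\ \sum c_m\tm\le p\Bigr\}.$$

A {\em wall\/} is an affine hyperplane of $\Rbb^n$ spanned by some of the
points $\tm$ and some coordinate directions. The walls cut $\Rbb^n_{\ge0}$
into finitely many closed {\em chambers}. Every face of $N_v$ of codimension
$2$ projects into a wall, so every $\phi_v$ is affine on every chamber.

Let $k_0$ be a common denominator of the vertices $p$ of the chambers and of
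the vertices of the corresponding polytopes $\Pi(p)$. For each such $p$ put
$$J_p=\sum_{c\text{ vertex of }\Pi(p)}\ \prod_m I_m^{k_0c_m},
\qquad\text{so that}\qquad v(J_p)=k_0\,\phi_v(p).$$
{\em From now on, $Y$ is the normalized blow-up of $\cF$ along $\prod_pJ_p$.}
Any normal projective variety mapping birationally onto it would serve as
well. A prime divisor $P\subset Y$ determines a valuation $v_P$, hence $N_P$
and $\phi_P$.

\subsection{}\label{statement}
Consider the pairs $(P,\Phi)$, where $P\subset Y$ is a prime divisor and $\Phi$
is a facet of $N_P$ not contained in a coordinate hyperplane. There are
finitely many, since $P$ must lie over $X$. In coordinates $(p,a)$ on
$\Rbb^n\times\Rbb$, write the equation of $\Phi$ as
$$\langle b,p\rangle+qa=w,$$
with $(b,q)\in\Zbb_{\ge0}^{n+1}$ primitive and $w>0$. We have $q>0$, because
$N_P$ meets the vertical axis. Choose a local section $g$, and a local
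equation $\pi$ of $P$, at the generic point of $P$. The pair determines the
following objects.
\begin{itemize}
\item {\em A germ.} For general $y\in P$, let $y(t)$ be an arc in $Y$ centered
at $y$ with $\pi(y(t))=t$. Set
$\alpha_y(t)=g(y(t^q))\,\delta(t^{b_1},\dots,t^{b_n})$.
\item {\em A limit.} By \eqref{expand},
$F\circ\alpha_y(t)=t^wF_y+O(t^{w+1})$, where
$$F_y=\sum_{(\tm,\,v_P(I_m))\in\Phi}
\bigl(F_m/\pi^{v_P(I_m)}\bigr)(y)\ x^m .$$
This form is nonzero, as the $F_m\tau^{\tm}$ generate $\cI$.
\item {\em A cycle.} Let $\bar B=B/\Gm$. Then $P\times\bar B$ has dimension
$M-1$, and we put $C_{P,\Phi}=\psi_*[P\times\bar B]$, where
$$\psi=\psi_{P,\Phi}:P\times\bar B\dashrightarrow\Pbb^M\times\Pbb^N,\qquad
(y,\gamma)\mapsto(\alpha_y(0)\gamma,\ F_y\circ\gamma).$$
\end{itemize}

\begin{theorem}\label{main}
For every hypersurface $X\subset\Pbb^n$,
$$[E]=\sum_{(P,\Phi)}\frac wq\ C_{P,\Phi}.$$
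Thus the components of the PNC are the closures of the images of the
generically finite maps $\psi_{P,\Phi}$, and each such map contributes
$(w/q)\deg\psi_{P,\Phi}$ to the multiplicity of its image.
\end{theorem}

The coefficient $w/q$ is the height at which the hyperplane of $\Phi$ meets
the vertical axis. A numerical criterion for generic finiteness is given in
Theorem~\ref{class}.

The main point of the proof is that, by the choice of $Y$, no component
arises over a subset of $Y$ of codimension $2$ or more. We show this first;
the rest is a toric computation.

\subsection{}\label{normalization}
For $k>0$ and $p\in\Rbb^n_{\ge0}$ define the divisor
$$\bD(k,p)=\sum_P k\,\phi_P(p/k)\,P$$
on $Y$, and put $\bD(0,p)=0$. The function $\bD$ is linear on the closed cone
over each chamber. If $p$ is a vertex, $J_p\cO_Y$ is invertible, so it equals
$\cO_Y(-\bD(k_0,k_0p))$. In particular $\bD$ is $\Qbb$-Cartier at rational
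points.

\begin{lemma}\label{rees}
The normalization of the Rees algebra $\bigoplus_k\cI^k\cO_Y[\tau]\,s^k$ is
$$\cA=\bigoplus_{(k,p)\in\Zbb_{\ge0}^{n+1}}
\cO_Y(-\lceil\bD(k,p)\rceil)\,s^k\tau^p .$$
Every component of the exceptional divisor of $\Proj\cA$ dominates a prime
divisor of~$Y$.
\end{lemma}

\begin{proof}
Each pair $(P,\Phi)$ gives a valuation
$\nu(\sum f_p\tau^p)=\min_p\,(q\,v_P(f_p)+\langle b,p\rangle)$. The polyhedron
$N_P$ is cut out in the orthant by the inequalities of the facets $\Phi$.
Hence $\cA=\bigoplus\cA_ks^k$, with
$$\cA_k=\{f\in\cO_Y[\tau]:\ \nu(f)\ge kw\text{ for all }(P,\Phi)\}.$$
So $\cA$ is normal and contains the Rees algebra.

Given $(k,p)$, some multiple $(ek,ep)$ is a sum of vectors $(k_0,k_0p')$, with
$p'$ a vertex, and of an integral vector $(0,p'')$, all in the cone over one
chamber. The Rees algebra contains $\tau^{p''}$ and
$J_{p'}s^{k_0}\tau^{k_0p'}$. By the linearity of $\bD$ on this cone, it
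contains $\cO_Y(-e\bD(k,p))\,s^{ek}\tau^{ep}$. Therefore $\cA$ is integral
over the Rees algebra, which proves the first assertion.

In particular $\cA$ is finite over it, so $\cA_{k+1}=\cI\cA_k$ for $k\gg0$.
For each pair consider the prime ideal
$$\fp_{P,\Phi}=\bigoplus_k\{f\in\cA_k:\nu(f)>kw\}\,s^k .$$
It contains $\cI\cA$. If $fs^k$, $k>0$, lies in all these primes, then
$f^e\in\cA_{ek+1}=\cI\cA_{ek}$ for $e\gg0$. So the exceptional divisor is the
union of their zero sets. Since $\fp_{P,\Phi}\cap\cO_Y$ is the ideal of $P$,
the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{reduce} and~\ref{rees}, it suffices to work near a general
point of each $P$. There $Y$ and $P$ are nonsingular, and $\cI$ is generated by
the monomials $\pi^{v_P(I_m)}\tau^{\tm}$, with Newton polyhedron $N_P$. By
\S\ref{monomial}, each $\Phi$ gives one component $D$, of multiplicity $w$,
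birational to $P\times\bigl(\Gm^{n+1}/\{(t^b,t^q)\}\bigr)$. The map
$$\Gm^n\longrightarrow\Gm^{n+1}/\{(t^b,t^q)\},\qquad\tau\mapsto(\tau,1),$$
is an isogeny of degree $q$. As $\bar B=\delta(\Gm^n)U$, we obtain a rational
map $P\times\bar B\dashrightarrow D\times U$ of degree $q$. It sends
$(y,\gamma)$ to the center of the lift of $\alpha_y(t)\gamma$, so its
composition with the map to $\Gamma$ is $\psi_{P,\Phi}$. Thus $w[D\times U]$
pushes forward to $(w/q)\,C_{P,\Phi}$.
\end{proof}

\subsection{}\label{transversal}
For general hypersurfaces one can work on $\cF$ itself. For a flag $f$, let
$S(f)$ be the largest lower set $S$ with $f\in Z_S$. Call $f$ {\em
transversal\/} if the $F_m$, $m\in S(f)$, have independent differentials at
$f$; this is an open condition. Call $X$ transversal if all flags are. Then
every $Z_S$ is empty or nonsingular of codimension $|S|$, and has class
$\prod_{m\in S}c_1(L_m)$. In characteristic $0$ a general $X$ is transversal,
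by Bertini's theorem for the bundles of \S\ref{contact}.

Consider a wall $\langle b,p\rangle=w$, with $b\in\Zbb^n_{\ge0}$ primitive and
$w>0$. Put
$$S=\{m:\langle b,\tm\rangle<w\},\qquad S_0=\{m:\langle b,\tm\rangle=w\},
\qquad\delta_b=\lim_{t\to0}\delta(t^{b_1},\dots,t^{b_n}).$$
Let $T'\subset\Gm^n$ be a subtorus complementary to $\{t^b\}$. On
$Z_S\times\Bbbk^S\times\delta(T')U$ define
$$\psi_{b,w}(f,c,\gamma)=\Bigl(g(f)\,\delta_b\,\gamma,\ \
\Bigl(\sum_{m\in S_0}F_m(f)\,x^m+\sum_{m\in S}c_mx^m\Bigr)\circ\gamma\Bigr).$$

\begin{theorem}\label{general}
If $X$ is transversal, then
$$[E]=\sum_{(b,w)}w\cdot(\psi_{b,w})_*[Z_S\times\Bbbk^S\times\delta(T')U],$$
where the sum is over the walls as above with $|S|\le\kappa$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{reduce} to $\cF$. Near a transversal flag $f$, the ideal
$\cI$ is monomial: it is generated by the $F_m\tau^{\tm}$ with $m\in S(f)$ and
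the $\tau^{\tm}$ with $m\notin S(f)$. The facets in \S\ref{monomial}
correspond to the extremal rays with $w>0$ of the cone of triples $(a,b,w)$
satisfying $a\ge0$, $b\ge0$ and
$$a_m+\langle b,\tm\rangle\ge w\quad(m\in S(f)),\qquad
\langle b,\tm\rangle\ge w\quad(m\notin S(f)).$$
On such a ray $a_m=\max(0,w-\langle b,\tm\rangle)$, since otherwise $a_m$
could be varied alone. The remaining equalities are
$\langle b,\tm\rangle=w$ for $m\in S_0$, and the vanishing of some $b_i$. They
determine a ray exactly when $(b,w)$ is a wall. The last group of
inequalities says that $f\in Z_S$. Also, $(a,b)$ is a primitive integral
vector exactly when $b$ is.

So there is one component, of multiplicity $w$, for each wall and each
component of $Z_S$. At a general point of the latter $S(f)=S$, and the toric
orbit of \S\ref{monomial} is isomorphic to $\Gm^S\times T'$. Substituting
$F_m=c_mt^{a_m}$ for $m\in S$, and $\tau=t^b\tau'$ with $\tau'\in T'$, in
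\eqref{expand} gives the map $\psi_{b,w}$.
\end{proof}

This proof is local. For any $X$, it describes all the terms of
Lemma~\ref{reduce} (applied to $\cF$) whose center in $\cF$ contains a
transversal flag.

\subsection{}\label{compare}
We compare this with \cite{AFlim}. The standard germs found there are products
of a lower unitriangular germ and a diagonal one-parameter subgroup, and a
multiplicity is computed on the normalization as a sum of terms `weight times
degree'. We have kept both ideas. The first factor is an arc of flags; for the
components of type~V, it follows the tangent flags of a truncated Puiseux
branch. Aluffi and Faber select the relevant arcs by an elimination process
specific to plane curves, whereas here the divisors of $Y$ select them. For
$n=2$ and $\Bbbk=\mathbb C$ their answer is more explicit than
Theorem~\ref{main}, and we do not rederive it.

The function $\bD$ is a polyhedral divisor in the style of Altmann and Hausen
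\cite{AH}. The description of invariant divisors by pairs such as $(P,\Phi)$
is familiar from the theory of torus actions \cite{PS}.

\section{The degree of the orbit closure}\label{degrees}

\subsection{}
Let $\Gm^2\times T$ act on the affine space of pairs (matrix, form). The
entries of the $i$-th column have weight $\eta+u_i$, and the coefficient of
$x^m$ has weight $\zeta+\langle m,u\rangle$. For a $G$-stable cycle $C$ in
$\Pbb^M\times\Pbb^N$, let $e(C)$ be the equivariant class of the cone over
$C$, divided by the product of the weights of all coordinates. Then
\begin{equation}\label{bideg}
e(C)|_{u=0}=\sum_{i+j=\dim C}(h^iH^j\cdot C)\ \eta^{-i-1}\zeta^{-j-1}.
\end{equation}
Let $\fW$ be the Weyl group and $\Delta=\prod_{i<j}(u_j-u_i)$ the product of
the negative roots. Put
$$\partial f=\sum_{\sigma\in\fW}\sigma(f/\Delta).$$
For $(j,k,p)\in\Rbb_{\ge0}^{n+2}$, let $\mu\in\Rbb^{n+1}$ be the vector with
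$\sum\mu_i=j+kd$ and $\tilde\mu=p$. Set
$$\Lambda=c_1(L_\mu)-\bD(k,p),\qquad\chi=j\eta+k\zeta+\langle\mu,u\rangle .$$
Thus $\Lambda$ is a real divisor class on $Y$, piecewise linear in $(j,k,p)$.

\begin{theorem}\label{class}
Let $X$ be any hypersurface, and let $\Phi'$ denote the projection of $\Phi$
to $\Rbb^n$. Then
\begin{align*}
e(\Gamma)&=\partial\int_{\Rbb_{\ge0}^{n+2}}
\frac{\Lambda^\kappa}{\kappa!}\,\exp(-\chi)\,dj\,dk\,dp,\\
e(C_{P,\Phi})&=\partial\int_{j,k\ge0,\ p\in k\Phi'}
\frac{\Lambda^{\kappa-1}\cdot P}{(\kappa-1)!}\,\exp(-\chi)\,dj\,dk\,dp .
\end{align*}
The predegree of $X$ is the coefficient of $\eta^{-1}\zeta^{-M-1}$ in the
first expression at $u=0$. The pair $(P,\Phi)$ gives a component of the PNC if
and only if the second expression is nonzero.
\end{theorem}

The integrals converge for $\eta,\zeta>0$ and $0<u_0<\dots<u_n$. They are
rational functions, and $\partial$ is applied to these functions.

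\subsection{}
For a general orbit there is a closed formula. In this subsection and in
\S\ref{closedproof}, $G$ is any connected reductive group, with maximal torus
$T$, Weyl group $\fW$ and $\kappa$ positive roots; $\Delta$ and $\partial$ are
defined as above. Let $G$ act linearly on the right on a vector space $W$,
with weights $m_1,\dots,m_r$, listed with multiplicity. Assume that the
weights span the character space of $T$, and that the image of the center of
$G$ contains the scalars. For $F\in W$, let $O_F$ be the push-forward of $[G]$
by $g\mapsto Fg$. This is the orbit closure counted with the order of the
stabilizer, or $0$ if the stabilizer is infinite.

Choose generic real numbers $\omega_1,\dots,\omega_r$. Call
$\beta\subset\{1,\dots,r\}$ a {\em basis\/} if the $m_i$, $i\in\beta$, form a
basis of the character space, and let $|\det\beta|$ be the index of the
lattice they generate in the character lattice. Let $\ell_\beta$ be the linear
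function with $\ell_\beta(m_i)=\omega_i$ for $i\in\beta$, and set
$$\beta^-=\{i:\omega_i<\ell_\beta(m_i)\},\qquad
\beta^+=\{i:\omega_i>\ell_\beta(m_i)\}.$$
For a set $I$ of indices, write $m_I=\prod_{i\in I}m_i$, and let
$\mathsf s_\kappa(I)$ be the complete symmetric polynomial of degree $\kappa$
in the $m_i$, $i\in I$. Note that $\partial$ sends forms of degree $\kappa$ to
constants.

\begin{theorem}\label{closed}
For general $F\in W$, the equivariant class and the degree of $O_F$ are
\begin{align*}
[O_F]&=\frac{(-1)^\kappa}{\Delta}\sum_{\beta:\ |\beta^-|=\kappa}
|\det\beta|\ \partial(m_{\beta^-})\ m_{\beta^+},\\
\deg O_F&=\frac1{|\fW|}\sum_{\beta:\ |\beta^-|=\kappa}
|\det\beta|\ \partial(m_{\beta^-})\
\partial\bigl(\mathsf s_\kappa(\beta\cup\beta^-)\bigr).
\end{align*}
For forms of degree $d$, the weights are the elements of $A$, and the
predegree of a general hypersurface is $\frac1d\deg O_F$.
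\end{theorem}

As an illustration, take binary forms, with $m_i=(d-i,i)$ for $0\le i\le d$
and $\omega_i=i^2$. The relevant bases are $\{i-1,i+1\}$, with
$\beta^-=\{i\}$ and $|\det\beta|=2d$. We get the classical predegree
$3\sum_{i=1}^{d-1}(d-2i)^2=d(d-1)(d-2)$.

\subsection{}\label{local}
Both proofs use localization. Let a torus act on a quasi-projective variety
with projective fixed locus. After inverting the nonzero characters, the class
of an invariant cycle $C$ is the push-forward of a unique class on the fixed
locus \cite{Br,EG}. Let $e(C)$ be the integral of that class. In a vector
space without zero weights, this is the class of $C$ divided by the product of
the weights, as before. We need three standard properties.
\begin{enumerate}
\item $e$ is unchanged by proper equivariant push-forward.
\item $e$ is a sum of contributions of the connected components of the fixed
locus. Each may be computed in any invariant open neighborhood.
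\item Let $Z=\Spec_Y\bigoplus_\chi\mathcal B_\chi$ be a variety, with $Y$
projective, $\mathcal B_0=\cO_Y$, and weights $\chi$ in a pointed cone. Where
the nonzero weights are positive,
$$e(Z)=\lim_{\epsilon\to0^+}\epsilon^{\dim Z}\sum_\chi
\exp(-\epsilon\chi)\sum_i(-1)^ih^i(Y,\mathcal B_\chi).$$
\end{enumerate}
For (3), embed $Z$ equivariantly in a vector bundle over a projective space
containing $Y$, and apply Hirzebruch--Riemann--Roch to a finite graded
resolution of $\cO_Z$. The term of lowest degree in the equivariant Chern
character of $\cO_Z$ is $[Z]$.

\subsection{}
We begin with arbitrary hypersurfaces.

\begin{proof}[Proof of Theorem~\ref{class}]
Let $\widehat\Kbb$ be the total space of the pull-back of $\cO(-1)$ to $\Kbb$.
It is proper over the affine space of matrices. Let $C$ be a $G$-stable cycle
on $\widehat\Kbb\times W$, invariant under $\Gm^2$, and let $C^\circ$ be its
part over $\Kbb^\circ$. By \S\ref{collin}, the components of the fixed locus
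are permuted simply transitively by $\fW$, and exactly one lies over
$\Kbb^\circ$. Over $\Kbb^\circ$ the quotient by $U$ is a principal bundle,
trivial over the fixed locus, and the product of the weights of $U$ is
$\Delta$. By (2),
\begin{equation}\label{weyl}
e(C)=\partial\,e(C^\circ/U).
\end{equation}

First let $C$ be the cone over the blow-up $\Gamma'$ in the proof of
Lemma~\ref{reduce}. In a chart it is the closure of the set of pairs
$$\bigl(\tau_0\,g\delta(\tau)\gamma,\ \ s\,F\circ(g\delta(\tau)\gamma)\bigr).$$
Hence $C^\circ/U$ is locally the spectrum of the Rees algebra of $\cI$, with
$\tau_0$ adjoined. The monomial $\tau_0^js^k\tau^p$ has weight $\chi$. It is
multiplied by $t^{-\mu}$ when $g$ is replaced by $gt$, $t\in T$, and is
unchanged when $g$ is multiplied on the right by an element of $U$. So its
coefficient is a section of $L_\mu$. By Lemma~\ref{rees}, the variety
$$Z=\Spec_Y\bigoplus_{(j,k,p)\in\Zbb^{n+2}_{\ge0}}
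L_\mu\otimes\cO_Y(-\lceil\bD(k,p)\rceil),$$
of dimension $\kappa+n+2$, maps properly and birationally onto $C^\circ/U$.

On the cone over a chamber, $\bD$ is linear and $\Qbb$-Cartier. The summands
are therefore obtained from finitely many sheaves of rank $1$ by twisting with
line bundles depending linearly on $(j,k,p)$. Their Euler characteristics are
$\Lambda^\kappa/\kappa!$, up to an error bounded by a polynomial of degree
$\kappa-1$. The limit in (3) is then a limit of Riemann sums for the first
integral. The first formula follows from (1) and \eqref{weyl}.

Next let $Z'\subset Z$ be the divisor defined by $\fp_{P,\Phi}$. Its graded
piece of degree $(j,k,p)$, $k>0$, is a sheaf of rank $1$ on $P$ if
$p\in k\Phi'$ and $q$ divides $kw-\langle b,p\rangle$. Otherwise it is zero.
The congruence defines a sublattice of index $q$. The same argument shows that
$q\,e(Z')$ equals the second integral.

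The push-forward of $Z'$ to $C^\circ/U$ is either zero or comes from a
multiple of a component of $E'$, and such a component is $G$-stable. In both
cases \eqref{weyl} applies. By the proof of Theorem~\ref{main}, $q$ times this
cycle pushes forward to the cone over $C_{P,\Phi}$. This gives the second
formula. The last two assertions follow from \eqref{bideg}, since a nonzero
effective cycle has a nonzero bidegree.
\end{proof}

\subsection{}\label{closedproof}
For the general orbit we let the vector vary, and reduce to the torus.

\begin{proof}[Proof of Theorem~\ref{closed}]
Let $R_G$ be the push-forward of $[W\times G]$ under $(F,g)\mapsto(F,Fg)$, and
define $R_T$ in the same way. These cycles in $W\times W$ are invariant under
$T\times T$. We write $u'$ and $u$ for the parameters of the two tori.

Take a projective toroidal $G\times G$-compactification $\overline G$ of $G$
\cite[\S6.2]{BK}. It has an open subset $U^-\times\overline T_0\times U$, where
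$U,U^-$ are opposite maximal unipotent subgroups and $\overline T_0$ is a toric
variety whose fan subdivides a Weyl chamber. Each fixed point of $T\times T$
in $\overline G$ is, in a unique way, a $\fW\times\fW$-translate of a fixed
point of $\overline T_0$. The $\fW$-translates of the fan define a complete
toric variety $\overline T$.

Let $Q$ be the closure of $\{(F,t,Ft)\}$ in $W\times\overline T_0\times W$, and
put $f(u',u)=e(Q)$. Applying (1) and (2) on $W\times\overline T\times W$ gives
$e(R_T)=\sum_\sigma f(\sigma u',\sigma u)$. Over
$U^-\times\overline T_0\times U$, the closure of $\{(F,g,Fg)\}$ is isomorphic to
$U^-\times Q\times U$, by
$$(\gamma',(F,t,F'),\gamma)\mapsto(F\gamma'^{-1},\ \gamma't\gamma,\ F'\gamma).$$
The weights of $U^-\times U$ have product $(-1)^\kappa\Delta(u')\Delta(u)$.
Therefore
\begin{equation}\label{abel}
e(R_G)=(-1)^\kappa\sum_{\sigma',\sigma\in\fW}
\frac{f(\sigma'u',\sigma u)}{\Delta(\sigma'u')\Delta(\sigma u)}
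=\frac{(-1)^\kappa}{\Delta(u)}\ \partial_{u'}\,e(R_T).
\end{equation}
The product of all weights of $W$ is $\fW$-invariant, so the same relation
holds between the classes $[R_G]$ and $[R_T]$.

Now $R_T$ is the image of the torus $\Gm^r\times T$ under the characters
$\mathbf e_i$ and $\mathbf e_i+m_i$, where the $\mathbf e_i$ are the
coordinates of $\Gm^r$. Their weights are $m_i(u')$ and $m_i(u)$. So $e(R_T)$
is a sum over any triangulation of the cone they generate, each simplex
contributing its lattice volume divided by the product of its weights
\cite[\S5.2]{Br}.

Use the regular triangulation with height $0$ at $\mathbf e_i$ and $\omega_i$
at $\mathbf e_i+m_i$. Its simplices correspond to the vertices of the
polyhedron of pairs $(a,\ell)$ with $a_i\le0$ and $a_i+\ell(m_i)\le\omega_i$.
These are given by $\ell=\ell_\beta$ and $a_i=\min(0,\omega_i-\ell(m_i))$. The
simplex of $\beta$ contains $\mathbf e_i$ for $i\in\beta\cup\beta^+$, and
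$\mathbf e_i+m_i$ for $i\in\beta\cup\beta^-$. Its volume is $|\det\beta|$.
Hence
$$[R_T]=\sum_\beta|\det\beta|\ m_{\beta^-}(u')\ m_{\beta^+}(u).$$

For general $F$, the closure of the graph in $W\times\overline G\times W$ is
flat over $F$, and its boundary contains no component of the fiber. So
$[O_F]$ is the restriction of $[R_G]$ to $\{F\}\times W$, obtained by setting
$u'=0$. Only the terms with $|\beta^-|=\kappa$ survive in \eqref{abel}, and
this is the first formula.

Let $u^\circ$ be the $\fW$-invariant point at which all $m_i$ equal $1$. Then
$e(O_F)(u^\circ)=\deg O_F$, and the first formula gives
$$\Delta(u)\cdot e(O_F)(u^\circ+u)=(-1)^\kappa\sum_{|\beta^-|=\kappa}
\frac{|\det\beta|\ \partial(m_{\beta^-})}
{\prod_{i\in\beta\cup\beta^-}(1+m_i(u))}.$$
Take the terms of degree $\kappa$ and apply $\partial$. Since
$\partial\Delta=|\fW|$, this yields the second formula. Finally, the
stabilizer of a form in $\GL(n+1)$ is an extension by $\mu_d$ of the
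stabilizer of the hypersurface.
\end{proof}

\subsection{}\label{compare2}
Degrees given by integrals over polyhedra go back to Kazarnovskii's formula
for the image of a reductive group in a space of matrices \cite{Ka}; see also
Aluffi's formula for monomial Segre classes \cite{Al}. Localization on group
compactifications was developed by Brion \cite{Br2}. Localization on a
resolution of the orbit map is used for $\GL(2)$ in \cite{LPT,De}.
Identity \eqref{abel} is in the spirit of Martin's comparison of quotients by
$G$ and by $T$ \cite{Ma}. The support of $R_T$ is an affine Lawrence toric
variety, and the triangulation is a standard one \cite{HS}.

\section{Examples: surfaces}\label{exs}

\subsection{}
From now on $n=3$ and $\Bbbk$ has characteristic $0$. We set $x_0=1$, write
$x,y,z$ for the other variables, and identify exponents with monomials. A wall
assigns to $x,y,z$ the weights $\lambda=(b_1,\,b_1+b_2,\,b_1+b_2+b_3)$.
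Matrices of rank $1$ form a product $\Pbb^3\times\check\Pbb^3$, recording
image and kernel. Let $\pr:\cF\to\Pbb^3$ be the projection.

\begin{theorem}\label{surfaces}
Let $X$ be a general surface of degree $d\ge4$. The components of the PNC
correspond to the irreducible components of the following loci.
\begin{itemize}
\item {\em Type I.} The surface $X$. Here $\lambda=(1,2,3)$,
$S_0=\{z,xy,x^3\}$, and the multiplicity is~$6$.
\item {\em Type II.} The flecnodal curve. Here $\lambda=(1,3,4)$,
$S_0=\{z,xy,x^4\}$, and the multiplicity is~$4$.
\item {\em Type III.} The points at which a line has contact of order $5$
with $X$ (none if $d=4$). Here $\lambda=(1,4,5)$, $S_0=\{z,xy,x^5\}$, and the
multiplicity is~$5$.
\item {\em Type IV.} The parabolic curve. Here $\lambda=(2,3,6)$,
$S_0=\{z,y^2,x^3\}$, and the multiplicity is~$6$.
\item {\em Type V.} The cusps of the Gauss map. Here $\lambda=(1,2,4)$,
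$S_0=\{z,y^2,x^2y,x^4\}$, and the multiplicity is~$4$.
\end{itemize}
Up to translation, a general point of a component consists of a matrix with
image a point of the locus and kernel $x_0=0$, and of the part of $F$
supported on $S_0$, in adapted coordinates, plus arbitrary terms of lower
weight. The orbit closure of $X$ has degree \eqref{poly}.
\end{theorem}

We prove the description in \S\ref{walls} and compute the degree in
\S\ref{numbers}.

\subsection{}\label{walls}
The lower sets generated by $z$, $y^2$, $x^5$ have $4$, $6$, $6$ elements.
Their contact schemes are pulled back from partial flag varieties of dimension
$3$, $5$, $5$, so they are empty by transversality. Likewise $X$ contains no
line. A wall with $Z_S\ne\emptyset$ therefore satisfies
$$\lambda_1>0,\qquad z,\,y^2,\,x^5\notin S,\qquad|S|\le6 .$$

Suppose that two of the $\lambda_i$ coincide. The span of $S\cup S_0$ then
depends only on a partial flag, with at most $5$ parameters. So the image of
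$\psi_{b,w}$ has dimension at most
$$\dim\pr(Z_S)+4+|S|+|S_0| .$$
If $\lambda_2=\lambda_3$, then $S_0\subset\{x^i,y,z\}$ for some $i$, and this
bound is at most $13$. If $\lambda_1=\lambda_2<\lambda_3$, the wall condition
forces $z\in S_0$, and then $\lambda=(1,1,2)$. The bound is $2+4+3+4=13$.
Since $\dim E=14$, these walls contribute nothing.

Now let $\lambda_1<\lambda_2<\lambda_3$. The elements of $S_0$ are minimal in
$A\smallsetminus S$, and they include $z$ and at least two monomials in $x,y$.
In particular $y\in S$. This leaves
$$S=\{1,x,\dots,x^{i-1},y\}\quad(i=3,4,5),\qquad
S=\{1,x,\dots,x^{i-1},y,xy\}\quad(i=3,4),$$
which are the five types, in order.

Fix a general point $f$ of a component of $Z_S$. By transversality
$F_m(f)\ne0$ for $m\in S_0$. We claim that $\psi_{b,w}(f,\cdot,\cdot)$ is
injective. The kernel gives $x_0$ up to scale. The part of highest degree of
the affine polynomial is a power of $x$, and the $z$-direction is the only one
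in which its derivative is constant. So the image point determines the flag
$\langle x_0\rangle\subset\langle x_0,x_1\rangle\subset
\langle x_0,x_1,x_2\rangle$, and hence the element of $U$. In each case the
differences of elements of $S_0$ generate the lattice $\lambda^\perp$. So the
element of $T'$ is determined too, and then so are the $c_m$.

The closure of the image is $\pr(f)\times\Sigma$, with
$\Sigma\subset\check\Pbb^3\times\Pbb^N$. Let $\cV$ be the bundle of forms
supported on $S\cup S_0$, over the variety of flags of linear forms. For types
I--IV, $\Sigma$ is the birational image of $\Pbb\cV$, and does not depend on
$f$. For type V, where $Z_S$ is finite, $\Sigma$ is the birational image of a
quadric bundle $c_{x^2y}^2=\rho\,c_{y^2}c_{x^4}$ in $\Pbb\cV$, with $\rho\ne0$.

By Theorem~\ref{general}, the multiplicity is $w$ times the degree of $Z_S$
over its image. This degree is $2$ for type~I, as there are two asymptotic
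directions. It is $1$ for types IV and V, where the asymptotic direction is
unique. It is also $1$ for types II and III. Indeed, pairs of concurrent lines
depend on $7$ parameters, while contact of orders $4,4$ imposes $7$
independent conditions on $F$, and contact of orders $5,4$ imposes $8$. This
proves the description.

\subsection{}\label{numbers}
The cycles $\pr_*[Z_S]$ have dimensions $\epsilon=2,1,0,1,0$. Their degrees,
given by the classes in \S\ref{transversal}, are the classical numbers
(\cite{Sa}, \cite[Ch.~11]{EH})
$$2d,\quad d(11d-24),\quad5d(d-4)(7d-12),\quad4d(d-2),\quad2d(d-2)(11d-24).$$

Let $\ell$ be the hyperplane class of $\check\Pbb^3$. On the variety of flags
of linear forms, let $\xi_i$ be the first Chern class of the line bundle
spanned by $x_0/x_i$. These are Chern roots of the cotangent bundle of
$\check\Pbb^3$, so $\prod(1+\xi_i)=(1-\ell)^4$. The Chern roots of $\cV$ are
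$-d\ell-\bar m$, where $\bar m=m_1\xi_1+m_2\xi_2+m_3\xi_3$. For type V, the
quadric bundle has twice the class of the subbundle $c_{x^2y}=0$. So in this
case we omit $x^2y$ and multiply by $2$.

In every case $9-\epsilon$ monomials remain. Put $R=\prod(1-\bar m)^{-1}$. The
integral in \eqref{predeg} over $\pr_*[Z_S]\times\Pbb\cV$ equals
$d^\epsilon\deg\pr_*[Z_S]$ times
$$\int\frac1{(1-d\ell)^{\epsilon+1}\prod(1-d\ell-\bar m)}
=\sum_{i=0}^3\binom{15}id^i\int\ell^iR=:Q(R).$$

Let $[ijk]$ be the coefficient of $\xi_1^i\xi_2^j\xi_3^k$ in
$\sum_{\sigma\in\mathfrak S_3}\mathrm{sgn}(\sigma)\,\sigma R$. The
push-forward of $R$ to $\check\Pbb^3$ is
$\sum_{i>j>k}[ijk]\,s_{(i-2,j-1,k)}(\xi)$. The Schur polynomials
$s_1$, $s_2$, $s_{11}$, $s_3$, $s_{21}$, $s_{111}$ equal $-4\ell$, $10\ell^2$,
$6\ell^2$, $-20\ell^3$, $-20\ell^3$, $-4\ell^3$. Thus
\begin{multline*}
Q(R)=455\,[210]\,d^3-420\,[310]\,d^2+(150\,[410]+90\,[320])\,d\\
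-20\,[510]-20\,[420]-4\,[321].
\end{multline*}
Expanding the geometric series gives the following table. Its last two rows
are used in \S\ref{cubics}.
$$\begin{array}{c|rrrrrrr}
&[210]&[310]&[410]&[320]&[510]&[420]&[321]\\ \hline
\mathrm{I}&24&137&550&226&1928&1165&113\\
\mathrm{II}&64&477&2590&826&12472&5465&413\\
\mathrm{III}&139&1327&9465&2376&60127&19840&1188\\
\mathrm{IV}&36&237&1050&510&3936&2985&309\\
\mathrm{V}&132&1097&6290&2630&31040&19205&1665\\ \hline
\mathrm{V}'&90&694&3502&1864&14602&12652&1260\\
\mathrm{Eck}&72&568&2925&1581&12411&11018&1085
\end{array}$$
By \eqref{predeg}, the predegree is
\begin{multline*}
d^{15}-6d^3Q_{\rm I}-4d^2(11d-24)Q_{\rm II}-25d(d-4)(7d-12)Q_{\rm III}\\
-24d^2(d-2)Q_{\rm IV}-16d(d-2)(11d-24)Q_{\rm V},
\end{multline*}
which expands to \eqref{poly}. A general surface has trivial stabilizer, so
Theorem~\ref{surfaces} is proved.\qed

As a check, the same procedure for a general plane curve gives
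$$d^8-2d^2(56d^2-144d+96)-9d(d-2)(140d^2-576d+591).$$
This equals $d^8-1372d^4+7992d^3-15879d^2+10638d$, the polynomial of
\cite{AFsm}.

\subsection{}
For nonsingular plane curves, every component of the PNC is reached by
one-parameter subgroups \cite{AFlim}. This fails for a general surface of
degree $d\ge5$. Indeed, suppose that a one-parameter subgroup fixes a general
point of a component of type~III. It preserves the flag recovered in
\S\ref{walls}, so it becomes diagonal after a triangular change of
coordinates. Its weights are then proportional to $(1,4,5)$, and the limit
involves only $z$, $xy$, $x^5$. But triangular substitutions cannot remove
both the $x^4$ and the $x^3$ term from a general limit of this type.

\subsection{}\label{cubics}
Our last example includes surfaces that are not transversal. Recall that an
Eckardt point of a cubic surface is a point on three of its lines.

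\begin{theorem}
A nonsingular cubic surface with $\varepsilon$ Eckardt points has predegree
$96120-1560\,\varepsilon$.
\end{theorem}

\begin{proof}
A general cubic surface has predegree $96120$ \cite{DPT}. We compare the terms
of Lemma~\ref{reduce} for $X$ with those for a general cubic. Since $X$ is
nonsingular, $S(f)$ never contains $z$ or $x^2y$. It contains $y^2$ exactly
when $f$ lies on the curve $C_o\cong\Pbb^1$ of flags whose point is an Eckardt
point $o$ and whose plane is tangent at $o$.

{\em Flags off the curves $C_o$.} Here $S(f)\subset\{1,x,x^2,x^3,y,xy\}$. To
see that $f$ is transversal, we check that the cubics in the Jacobian ideal of
$F$ project onto the span of $S(f)$. On the line of the flag they restrict to
all binary cubics, since the partials have no common zero. If $xy\in S(f)$, it
is obtained from $x\,\partial F/\partial y$ when $x^3\notin S(f)$, and from
$\partial F/\partial x$ when $x^3\in S(f)$. If $y\in S(f)$, it is obtained
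modulo $xy$ from $y\,\partial F/\partial z$.

So \S\ref{transversal} applies. The only wall with $\lambda_1=0$ is
$\lambda=(0,1,1)$, $w=1$. It gives one term for each of the $27$ lines. This
term depends only on the part $yq_1+zq_2$ of $F$, where $q_1,q_2$ are coprime
quadrics in $x_0,x_1$. All such forms are projectively equivalent, so the
contribution is independent of $X$.

For $\lambda_1>0$, the argument of \S\ref{walls} leaves types I and IV, and a
type $\mathrm V'$ with $\lambda=(1,2,4)$ and $S_0=\{z,y^2,x^2y\}$. The contact
schemes of types I and IV have the expected dimension, and $\pr$ contracts the
curves $C_o$. Hence these contributions are independent of $X$ as well. The
flags of type $\mathrm V'$ are given by the two ramification points of the
Gauss map on each line, and $3\varepsilon$ of these $54$ flags lie on the
curves $C_o$. Each of the others contributes $4Q_{\mathrm V'}=4\cdot11390$.

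{\em Flags on $C_o$.} Near $o$, write $X$ as $z=c(x,y)+\cdots$, where $c$ is a
binary cubic with distinct roots. At the point of $X$ with coordinates
$(\sigma_1,\sigma_2)$, the second fundamental form is
$\sigma_1c_x+\sigma_2c_y$ to first order. Hence $F_1,F_x,F_y,F_{x^2}$ and a
fifth local parameter $\pi$ generate $I_{y^2}$, which is the ideal of $C_o$.
Modulo the first four, $F_{xy}=\theta\pi$. Up to units, $\theta$ restricts on
$C_o$ to the Hessian of $c$, and $F_{x^3}$ restricts to $c$. These have five
distinct simple zeros in all.

Write $[m]$ for $\tau^{\tm}$. Then $\cI$ is generated by $[z]$, by $F_m[m]$ for
$m=1,x,y,x^2$, and by
$$\begin{array}{ll}
\theta\pi[xy],\ \pi[y^2],\ [x^3]&\text{at a zero of the Hessian,}\\
\pi[xy],\ F_{x^3}[x^3],\ [x^2y]&\text{at a zero of $c$,}\\
\pi[xy],\ [x^3]&\text{elsewhere on $C_o$.}
\end{array}$$
So \S\ref{monomial} applies. In the first two cases there are eight generators
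in nine variables. A facet giving positive weight to all six parameters of
$\cF$ would thus have some $b_i=0$. Then one of $F_y,\theta,\pi,F_{x^3}$ would
occur in no generator on the facet, which is impossible. So no component is
centered at a point of $C_o$. The same count in the third case gives exactly
one component centered on $C_o$, with $\lambda=(1,1,3)$ and $w=3$.

Its limits are the translates of $c(x+\sigma_1,y+\sigma_2)-z$ plus an affine
function of $x,y$. Let $\cV$ be the bundle spanned by $z$ and the ten
monomials of degree at most $3$ in $x,y$, over the variety of partial flags
$\langle x_0\rangle\subset\langle x_0,x_1,x_2\rangle$. The limits fill the
birational image of the divisor in $\Pbb\cV$ on which the quadratic part and
the two partials of the cubic part are linearly dependent. This divisor has
class $3(H-3\ell)-4(\xi_1+\xi_2)$.

The component covers it $6$ times. Indeed, the point of $C_o$, the ratio of
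the scalings of $x$ and $y$, and the substitution $x\mapsto x+\gamma y$
together parametrize $\PGL(2)$ birationally. The cubic part of the limit
determines this element up to the $6$ automorphisms of $c$, and the remaining
parameters are then determined uniquely.

Multiplication by $\xi_1$ turns an integral over partial flags into one over
complete flags. As in \S\ref{numbers}, the contribution is therefore
$3\cdot6\cdot Q(R)$, with
$R=\xi_1(3-4\xi_1-4\xi_2)\prod(1-\bar m)^{-1}$. The last row of the table
gives $Q(R)=7680$. So each Eckardt point lowers the predegree by
$18\cdot7680-3\cdot4\cdot11390=1560$.
\end{proof}

The Fermat cubic has $18$ Eckardt points and $648$ automorphisms, so its orbit
closure has degree $68040/648=105$. This agrees with the known degree of the
variety of sums of four cubes of linear forms in four variables \cite{FH}.

\begin{thebibliography}{99}

\bibitem{AH} K.~Altmann, J.~Hausen, {\em Polyhedral divisors and algebraic
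torus actions}, Math. Ann. 334 (2006).

\bibitem{Al} P.~Aluffi, {\em Segre classes as integrals over polytopes},
J. Eur. Math. Soc. 18 (2016).

\bibitem{AFsm} P.~Aluffi, C.~Faber, {\em Linear orbits of smooth plane
curves}, J. Algebraic Geom. 2 (1993).

\bibitem{AFarb} P.~Aluffi, C.~Faber, {\em Linear orbits of arbitrary plane
curves}, Michigan Math. J. 48 (2000).

\bibitem{AFlim} P.~Aluffi, C.~Faber, {\em Limits of translates of plane
curves --- on a paper of Aldo Ghizzetti}, arXiv:math/0306348; see also
{\em Limits of $\PGL(3)$-translates of plane curves, I, II}, J. Pure Appl.
Algebra 214 (2010).

\bibitem{Br} M.~Brion, {\em Equivariant Chow groups for torus actions},
Transform. Groups 2 (1997).

\bibitem{Br2} M.~Brion, {\em The behaviour at infinity of the Bruhat
decomposition}, Comment. Math. Helv. 73 (1998).

\bibitem{BK} M.~Brion, S.~Kumar, {\em Frobenius splitting methods in geometry
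and representation theory}, Birkh\"auser, 2005.

\bibitem{BTW} L.~Brustenga i Moncus\'\i, S.~Timme, M.~Weinstein, {\em 96120:
the degree of the linear orbit of a cubic surface}, Le Matematiche 75 (2020).

\bibitem{CS} E.~Cazzador, B.~Skauli, {\em Towards the degree of the
$\PGL(4)$-orbit of a cubic surface}, Le Matematiche 75 (2020).

\bibitem{DP} C.~De Concini, C.~Procesi, {\em Complete symmetric varieties},
Lecture Notes in Math. 996, 1983.

\bibitem{De} A.~Deopurkar, {\em Equivariant classes of orbits in
$\GL(2)$-representations}, arXiv:2405.09849.

\bibitem{DPT} A.~Deopurkar, A.~Patel, D.~Tseng, {\em A universal formula for
counting cubic surfaces}, arXiv:2109.12672.

\bibitem{EG} D.~Edidin, W.~Graham, {\em Localization in equivariant
intersection theory and the Bott residue formula}, Amer. J. Math. 120 (1998).

\bibitem{EH} D.~Eisenbud, J.~Harris, {\em 3264 and all that}, Cambridge
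University Press, 2016.

\bibitem{FH} K.~Furukawa, K.~Han, {\em On the prime ideals of higher secant
varieties of Veronese embeddings of small degrees}, preprint, 2024.

\bibitem{HS} T.~Hausel, B.~Sturmfels, {\em Toric hyperk\"ahler varieties},
Doc. Math. 7 (2002).

\bibitem{Ka} B.~Kazarnovskii, {\em Newton polyhedra and the Bezout formula for
matrix-valued functions of finite-dimensional representations}, Funct. Anal.
Appl. 21 (1987).

\bibitem{LPST} M.~Lee, A.~Patel, H.~Spink, D.~Tseng, {\em Orbits in
$(\Pbb^r)^n$ and equivariant quantum cohomology}, Adv. Math. 362 (2020).

\bibitem{LPT} M.~Lee, A.~Patel, D.~Tseng, {\em Equivariant degenerations of
plane curve orbits}, arXiv:1903.10069.

\bibitem{Ma} S.~Martin, {\em Symplectic quotients by a nonabelian group and by
its maximal torus}, arXiv:math/0001002.

\bibitem{PS} L.~Petersen, H.~S\"uss, {\em Torus invariant divisors}, Israel J.
Math. 182 (2011).

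\bibitem{Sa} G.~Salmon, {\em A treatise on the analytic geometry of three
dimensions}, 4th ed., Dublin, 1882.

\bibitem{Tz} D.~Tzigantchev, {\em Predegree polynomials of plane
configurations in projective space}, Serdica Math. J. 34 (2008).

\end{thebibliography}

\end{document}
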